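\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{xspace}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\let\vec\mathbf
\newcommand{\calF}{\mathcal{F}}
\newcommand{\MinMax}{\textsc{MinMax}\xspace}
\newcommand{\MinSum}{\textsc{MinSum}\xspace}
\newcommand{\Or}{\textsc{Or}\xspace}
\newcommand{\AndC}{\textsc{And}\xspace}
\newcommand{\Xor}{\textsc{Xor}\xspace}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Unravelling Delegations over Any Finite Domain:\\ Dichotomies and Tight Approximability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study liquid democracy with expressive ballots, in which each of $n$ agents ranks several functions of the other agents' votes. The procedures \MinSum and \MinMax choose one function per ballot so that all votes can be computed, and minimise the total and the largest chosen rank, respectively. Tyrovolas, Constantinescu and Elkind classified their complexity for monotonic functions on two alternatives. We classify it for every class of functions on every finite set of alternatives, and we find the optimal exponent of the approximation ratio in each case. \MinSum is tractable for unary functions, \MinMax is tractable for classes that we call \emph{graded}, and all other cases are NP-hard. For graded classes that are not unary, the approximation threshold of \MinSum is $n$. For a class of arity $k$ that is not graded, the threshold of both procedures is $n^k$. One ingredient is of separate interest: the minimum weight of a satisfying assignment of a monotone circuit of size $W$ is NP-hard to approximate within $W^{1-\epsilon}$. We also classify binary issues with ballots of bounded size, and thereby correct an earlier inapproximability claim.
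\end{abstract}

\section{Introduction}

In liquid democracy, a voter who does not want to decide an issue herself can hand her vote to someone she trusts, who may hand it on in turn. Votes can then travel in a cycle and never be cast. A common remedy is to let each voter rank several delegates, so that a later choice can be used when an earlier one fails.

\citet{colley} allow each ranked choice to be a function of several votes. Alice may, for instance, follow the majority of three colleagues, or follow Bob unless he abstains and Claire if he does. The authority must then \emph{unravel} the ballots: it picks one choice per voter in such a way that the votes can be computed one after another. The utilitarian procedure \MinSum minimises the sum of the ranks picked, and the egalitarian procedure \MinMax minimises the largest one. Both are NP-hard in general, so a designer needs to know which functions can safely be offered.

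\citet{tce} answer this question for two alternatives and monotonic functions. There, \MinSum is tractable only for delegation to single agents, while \MinMax is tractable if the functions are all disjunctions or all conjunctions. In the remaining cases they rule out constant-factor approximation of \MinMax and state a hardness factor of $n^{1-\epsilon}$ for \MinSum. The model of Colley et al., however, has neither restriction. Merely allowing voters to abstain takes us to three alternatives.

\subsection{Our Contribution}

We remove both restrictions and determine how well the hard cases can be approximated. Call a class of functions \emph{graded} if the alternatives can be given grades such that raising the grades of the inputs never lowers the grade of the output, and an output never needs an input of lower grade than its own (Definition~\ref{def:graded}). Our main result, Theorem~\ref{thm:main}, is the following classification, which holds over every finite set of alternatives.

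\begin{center}
\begin{tabular}{lcc}
\hline
Class of functions & \MinMax & \MinSum\\
\hline
arity $1$ & polynomial time & polynomial time\\
graded, arity at least $2$ & polynomial time & threshold $n$\\
not graded, arity $k$ & threshold $n^k$ & threshold $n^k$\\
\hline
\end{tabular}
\end{center}

\noindent Threshold $n^t$ means that, for every $\epsilon>0$, ratio $O(n^{t+\epsilon})$ is achievable in polynomial time and ratio $n^{t-\epsilon}$ is NP-hard. The bounds are new already for monotonic Boolean functions. For example, with binary disjunctions and conjunctions, the hardness factor for \MinMax rises from any constant to the optimal $n^{2-\epsilon}$.

For ballots of bounded size we find the exact approximation ratio of \MinMax and, on binary issues, the exponent for \MinSum. The latter result shows that one claim of \citet{tce} fails unless $\mathrm{P}=\mathrm{NP}$: with binary disjunctions and ballots of size two, \MinSum can be approximated within $O(n^{\epsilon})$, so it is not hard within $n^{1-\epsilon}$. We locate the faulty step in the appendix. The factor $n^{1-\epsilon}$ is correct for long ballots, but our proof of this is quite different and rests on a new inapproximability theorem for monotone circuits.

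\subsection{Related Work}

Ranked delegations to single agents were studied by \citet{kotsialou} and \citet{brill}. In that setting \MinSum amounts to finding a minimum-cost arborescence \citep{edmonds}. The closest work to ours is that of \citet{tce}. Besides extending their dichotomies, we adapt two of their devices: a cycle of delegations that unravels once any of its members is released, and the padding of ballots with agents who delegate to each other. Our algorithm for \MinMax is a variant of the generalisation of Dijkstra's algorithm due to \citet{knuth}, and gradedness is modelled on his superior functions. Our hardness result shows that this algorithm covers every tractable class.

Minimum-weight satisfiability of monotone circuits was introduced by \citet{goldwasser} and \citet{abmp}. The best NP-hardness factors that we know of for circuits of size $W$ have the form $W^{o(1)}$ \citep{dinursafra,hirahara}. \citet{cnw} obtain $W^{1/3-\epsilon}$ under a conjecture on planted dense subgraphs, and \citet{cmv} give algorithms for bounded depth and sketch an integrality gap of $W^{1-\epsilon}$. \citet{umans} proves polynomial gaps for a different version, in which the circuit may use negations and is only promised to accept a monotone set; see \citet{glrz} for this distinction. Our reduction combines three known ideas: Umans's encoding of witnesses by dispersers, the conjunction over a perfect hash family used by \citet{marx}, and the substitution of a circuit into its own inputs, as in \citet{abmp}. What we add is a way to decode the witness bit by bit without negations.

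\section{Preliminaries}

A set $N=\{1,\dots,n\}$ of agents votes on an issue with a fixed finite set $D$ of alternatives, where $|D|\ge2$. We write $D_\bot=D\cup\{\bot\}$, with $\bot$ standing for a vote that is not yet known.

\subsection{Enhanced Liquid Democracy}

We use the model of \citet{colley}. A function $f\colon D^k\to D$ is extended to $D_\bot^k$ as follows: $f(\vec x)=d$ if every way of replacing the unknown entries of $\vec x$ by alternatives gives $d$, and $f(\vec x)=\bot$ if there is no such $d$. Values are \emph{persistent}: once $f(\vec x)\ne\bot$, filling in unknown entries does not change it.

A \emph{class} $\calF$ is a set of functions over $D$ that contains the identity and the constants. We discard irrelevant arguments, so every $f\in\calF$ depends on all of its arguments. The \emph{arity} of $\calF$ is the supremum of the arities of its members. An \emph{entry} for agent $a$ is a function from $\calF$ applied to pairwise distinct agents other than $a$. The identity applied to $b$ is a direct delegation and is written $b$. A \emph{ballot} of \emph{size} $\ell_a$ is a list
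\[
B_a(0)\succ B_a(1)\succ\dots\succ B_a(\ell_a-1)
\]
of entries that are pairwise distinct as functions of the votes. Exactly one of them is constant, namely the last, which is called the \emph{backup}. An agent with $\ell_a=1$ is a \emph{direct voter}. A \emph{profile} consists of one ballot per agent.

A \emph{certificate} $\vec c$ assigns a rank $0\le c_a<\ell_a$ to each agent. It is \emph{consistent} if the agents can be ordered so that, starting from $\vec X=(\bot,\dots,\bot)$, each agent $a$ in turn finds $B_a(c_a)(\vec X)\neq\bot$ and sets $X_a$ to this value. We then say that $a$ is \emph{resolved} and that the order is \emph{valid}. By persistence, the resulting votes do not depend on the valid order, and consistency can be tested by resolving agents for as long as possible. Giving every agent her backup is always consistent.

The problems $\MinSum_\calF$ and $\MinMax_\calF$ ask for a consistent certificate that minimises $\sum_a c_a$ and $\max_a c_a$, respectively. A problem is \emph{hard to approximate within $\alpha$} if a polynomial-time algorithm whose cost is always at most $\alpha\cdot\OPT$ would imply $\mathrm{P}=\mathrm{NP}$. Our algorithms assume that an entry lists its arguments and can be evaluated on partial votes in polynomial time. This holds for all classes of finite arity, for truth tables, and for disjunctions, conjunctions and parities given by their argument lists. Each hardness proof uses finitely many functions and needs no such assumption.

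\subsection{Graded Classes}

\begin{definition}\label{def:graded}
A class $\calF$ is \emph{graded} if there is a map $\rho\colon D_\bot\to\mathbb{N}$, with $\rho(\bot)=0$ and $\rho(d)>0$ for $d\in D$, such that the following hold for every $f\in\calF$ and all partial inputs $\vec x,\vec y$ of $f$.
\begin{enumerate}
\item[(G1)] If $\rho(x_i)\le\rho(y_i)$ for all $i$, then $\rho(f(\vec x))\le\rho(f(\vec y))$.
\item[(G2)] If $\rho(x_i)<\rho(f(\vec x))$, then replacing $x_i$ by $\bot$ does not change $f(\vec x)$.
\end{enumerate}
\end{definition}

Distinct alternatives may share a grade. Only the order of the grades matters, so for fixed $D$ one can test in polynomial time whether a list of truth tables is graded. Every class of arity $1$ is graded, with $\rho(d)=1$ for all $d\in D$.

\begin{example}\label{ex:graded}
Let $D=\{1,\dots,h\}$ be a scale of scores. The maximum functions of all arities form a graded class: give grade $2$ to $h$ and grade $1$ to the other scores. The rules ``vote $t$ if one of my delegates votes at least $t$, and vote $1$ otherwise'', for $2\le t\le h$, also form a graded class, with $\rho(d)=d$.

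Now let $D=\{0,1,*\}$, where $*$ is abstention, and let $g(x,y)$ equal $x$ if $x\ne*$ and $y$ otherwise. As $g(1,\bot)=1$ and $g(*,\bot)=\bot$, condition (G1) forces $\rho(*)<\rho(1)$. But $g(*,1)=1$ and $g(\bot,1)=\bot$, which violates (G2). So no graded class lets a voter skip an abstaining delegate in this way.
\end{example}

For $D=\{0,1\}$, let \Or, \AndC and \Xor consist of the constants together with, respectively, all disjunctions, all conjunctions, and all parity functions and their negations. The next lemma is proved in the appendix, as are the other results stated without proof.

\begin{lemma}\label{lem:boolean}
A class over $\{0,1\}$ is graded iff it is contained in \Or, in \AndC or in \Xor.
\end{lemma}

\section{Complexity of the Enhanced Model}

We first treat the two procedures separately and then assemble the classification.

\paragraph{Complexity of $\MinSum_\calF$.}

Our lower bound for graded classes comes from monotone circuits. These consist of inputs and of binary AND and OR gates, with no constants, and their output is a gate. The size $|C|$ counts inputs and gates. We identify an assignment with the set of its true inputs. A \emph{witness} is a set of nodes that contains the output, both children of each of its AND gates, and at least one child of each of its OR gates. The inputs in a witness form an accepted set.

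\begin{theorem}\label{thm:circuit}
For every $\epsilon>0$ there is a polynomial-time map from 3CNF formulas $\Phi$ to pairs $(C,W)$, where $C$ is a monotone circuit and $W\ge|C|$ is an integer, with the following properties. If $\Phi$ is satisfiable, then $C$ has a witness with at most $W^\epsilon$ nodes. Otherwise, every set accepted by $C$ contains at least $W^{1-\epsilon}$ inputs.
\end{theorem}

The proof encodes the prefixes of a satisfying assignment by their neighbours in an expander. A small set of inputs then encodes few strings, and a monotone circuit can recover them one bit at a time using hash tables. The resulting gap is nearly linear in the number of inputs. Composing the circuit with itself makes it nearly linear in the size.

In a graded class, a function of alternatives of the lowest grade is determined only once all of its arguments are. A non-unary function can thus act as an AND gate, and a choice between two entries as an OR gate. This gives the next result.

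\begin{theorem}\label{thm:sum-hard}
Let $\calF$ be graded and of arity at least $2$. Then $\MinSum_\calF$ is hard to approximate within $n^{1-\epsilon}$ for every $\epsilon>0$. Solving it exactly is NP-hard even for ballots of size at most $2$.
\end{theorem}

With functions of arity $k$, a ballot can have $\Theta(n^k)$ entries, so the obvious bound on the sum of the ranks is $O(n^{k+1})$. We can save almost a factor of $n$ by first resolving small sets of agents on which everyone has a fairly early entry.

\begin{theorem}\label{thm:sum-upper}
If $\calF$ has finite arity $k$, then a consistent certificate with $\sum_a c_a=O(n^k\log^2 n)$ can be computed in polynomial time.
\end{theorem}

\paragraph{Complexity of $\MinMax_\calF$.}

For graded classes it suffices to resolve, at each step, an agent who can obtain a vote of the highest available grade.

\begin{theorem}\label{thm:greedy}
If $\calF$ is graded by $\rho$, then $\MinMax_\calF$ can be solved in polynomial time. The certificate found maximises $\rho(X_a)$ for all agents $a$ simultaneously among the optimal certificates.
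\end{theorem}

A class can fail to be graded for two reasons. There may be two alternatives each of which settles a delegation that the other leaves open. Or a function may turn an alternative into a more useful one, so that of two agents who delegate to each other only the later one benefits. Either situation encodes a Boolean variable, and we obtain hardness for both procedures.

\begin{theorem}\label{thm:hard}
Suppose that $\calF$ is not graded, and let $\epsilon>0$.
\begin{enumerate}
\item[(i)] If $\calF$ contains a function of arity $r$, then $\MinMax_\calF$ and $\MinSum_\calF$ are hard to approximate within $n^{r-\epsilon}$.
\item[(ii)] For every $\ell\ge3$ and ballots of size at most $\ell$, it is NP-hard to distinguish instances of $\MinMax_\calF$ with $\OPT\le1$ from those with $\OPT=\ell-1$.
\item[(iii)] For ballots of size at most $2$, $\MinSum_\calF$ is hard to approximate within $n^{1-\epsilon}$.
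\end{enumerate}
\end{theorem}

\paragraph{Computational Dichotomies.}

The bounds above match for every class.

\begin{theorem}\label{thm:main}
Let $D$ be finite, let $\calF$ be a class over $D$ of arity $k\le\infty$, and let $\epsilon>0$.
\begin{enumerate}
\item[(a)] If $k=1$, then $\MinSum_\calF$ and $\MinMax_\calF$ can be solved in polynomial time.
\item[(b)] If $k\ge2$ and $\calF$ is graded, then $\MinMax_\calF$ can be solved in polynomial time, while $\MinSum_\calF$ can be approximated within $n$ and is hard to approximate within $n^{1-\epsilon}$.
\item[(c)] If $\calF$ is not graded and $k$ is finite, then both problems can be approximated within $O(n^k\log^2n)$ and are hard to approximate within $n^{k-\epsilon}$. If $\calF$ is not graded and $k=\infty$, then both are hard to approximate within $n^t$ for every constant $t$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) A non-constant unary entry is determined exactly when its argument is resolved. Draw an arc from each agent to the argument of each such entry, and to a root for her backup, with the rank as weight. Consistent certificates correspond to spanning trees directed towards the root, and a cheapest one can be found in polynomial time \citep{edmonds}. Theorem~\ref{thm:greedy} handles \MinMax.

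(b) Apply Theorems~\ref{thm:greedy} and~\ref{thm:sum-hard}. For the upper bound, let $\vec c$ be optimal for \MinMax and $\vec c^*$ for \MinSum. Then $\sum_a c_a\le n\max_a c_a\le n\max_a c_a^*\le n\sum_a c_a^*$.

(c) The lower bounds are Theorem~\ref{thm:hard}(i). For the upper bounds, return the all-zero certificate if it is consistent. Otherwise both optima are at least $1$, and we return the certificate from Theorem~\ref{thm:sum-upper}.
\end{proof}

By Lemma~\ref{lem:boolean}, dropping monotonicity on binary issues adds one maximal tractable class for \MinMax, namely \Xor. With abstentions, Example~\ref{ex:graded} shows that a single natural binary function already makes both procedures hard to approximate within $n^{2-\epsilon}$.

\section{Complexity for Short Ballots}

Voters may be allowed only a few entries, so we now bound the ballot size by $\ell$. For \MinMax, ratio $\ell-1$ is achieved by returning the all-zero certificate if it is consistent and the backups otherwise. By Theorem~\ref{thm:hard}(ii), this ratio is optimal for every class that is not graded and every $\ell\ge3$. For \MinSum on binary issues, gradedness turns out to separate two very different regimes.

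\begin{theorem}\label{thm:short}
Let $\calF$ be a graded class over $\{0,1\}$ and let $\epsilon>0$. On ballots of size at most $\ell$, $\MinSum_\calF$ can be approximated within $O(\ell n^\epsilon)$ in polynomial time.
\end{theorem}

The algorithm decides, for each strongly connected component of the graph of first entries, whether to break its cycles or to connect it to a vote that settles them all. It uses known approximations for directed feedback vertex set and directed Steiner tree. Combining it with our earlier results gives the following.

\begin{corollary}\label{cor:short}
Let $D=\{0,1\}$, fix $\ell\ge2$, and consider ballots of size at most $\ell$. If $\calF$ has arity $1$, then $\MinSum_\calF$ can be solved in polynomial time. If $\calF$ has larger arity and is contained in \Or, in \AndC or in \Xor, then the problem is NP-hard but can be approximated within $O(n^\epsilon)$ for every $\epsilon>0$. Otherwise, it can be approximated within $(\ell-1)n$ and is hard to approximate within $n^{1-\epsilon}$ for every $\epsilon>0$.
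\end{corollary}

\section{Summary and Future Work}

We have classified \MinSum and \MinMax for all classes of functions over all finite domains, with matching exponents in the upper and lower bounds on the approximation ratio. One combinatorial condition, gradedness, governs both the tractability of \MinMax and the approximability of \MinSum.

Our picture for ballots of bounded size is less complete. For non-unary graded classes on three or more alternatives, we show that \MinSum is NP-hard on such ballots but do not determine its approximation exponent. It would also be useful to know which graded classes arise from delegation rules that voters actually want, and how the two procedures behave axiomatically on them.

\appendix
\section{Technical Appendix}

\subsection{Preliminaries}

We first record how a graded class behaves on its lowest grade.

\begin{lemma}\label{lem:lowest}
Let $\calF$ be graded by $\rho$, and let $D_1\subseteq D$ be the set of alternatives of minimum grade. Let $f\in\calF$ be non-constant and let all entries of $\vec x$ lie in $D_1\cup\{\bot\}$. Then $f(\vec x)=\bot$ if some $x_i=\bot$, and $f(\vec x)\in D_1$ otherwise.
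\end{lemma}

\begin{proof}
Suppose that $x_i=\bot$. As $f$ depends on argument $i$, there is an input $\vec y$ whose only unknown entry is $y_i$ and for which $f(\vec y)=\bot$. We have $\rho(x_j)\le\rho(y_j)$ for all $j$, so $f(\vec x)=\bot$ by (G1). Now suppose that no entry of $\vec x$ is unknown, so that $f(\vec x)\in D$. If $f(\vec x)\notin D_1$, then by (G2) we can erase $x_1$ without changing the value, contrary to the first part.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:boolean}]
Let $f$ be a non-constant member of a graded class. If $\rho(0)=\rho(1)$, then Lemma~\ref{lem:lowest} shows that flipping any one argument always flips $f$. Hence $f\in\Xor$.

If $\rho(0)<\rho(1)$, then $f$ is monotonic by (G1). Suppose that a minimal true input $\vec x$ has $x_i=x_j=1$ with $i\ne j$. Obtain $\vec y$ from $\vec x$ by erasing entry $j$, and $\vec y'$ from $\vec y$ by setting entry $i$ to $0$. Minimality gives $f(\vec y')=0$ and $f(\vec y)=\bot$, contrary to (G1). So every minimal true input has a single $1$, and $f\in\Or$. The case $\rho(1)<\rho(0)$ is symmetric and gives \AndC.

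Conversely, a parity is determined exactly when all its arguments are known, so \Xor is graded by $\rho(0)=\rho(1)=1$. A disjunction is $1$ if some argument is $1$, is $0$ if all arguments are $0$, and is $\bot$ otherwise. So \Or is graded by $\rho(0)=1$ and $\rho(1)=2$, and \AndC is graded symmetrically.
\end{proof}

\subsection{Monotone Circuits}

We use the expanders of \citet[Theorem 1.3]{guv}, with error parameter $1/2$. For a map $\Gamma\colon\{0,1\}^m\times[\Delta]\to[M]$, write $\Gamma(u)=\{\Gamma(u,i):i\in[\Delta]\}$.

\begin{theorem}[\citealp{guv}]\label{thm:guv}
Fix $\alpha>0$. For all $m$ and $2\le K\le2^m$ there is a map $\Gamma\colon\{0,1\}^m\times[\Delta]\to[M]$, computable in time polynomial in $m$, with $2\le\Delta=O((m\log K)^{1+1/\alpha})$ and $M\le\Delta^2K^{1+\alpha}$, such that $|\bigcup_{u\in S}\Gamma(u)|\ge K\Delta/2$ for every set $S$ of $K$ strings.
\end{theorem}

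\begin{lemma}\label{lem:base}
For every $\eta\in(0,1)$ there are an integer $\sigma$ and a polynomial-time map from 3CNF formulas $\Phi$ to pairs $(C,K)$, where $K\ge|\Phi|$ and $C$ is a monotone circuit of size at most $K^\sigma$ with at most $K^{1+\eta}$ inputs, with the following properties. If $\Phi$ is satisfiable, then $C$ accepts a set of at most $K^\eta$ inputs. Otherwise, $C$ accepts no set of fewer than $K$ inputs.
\end{lemma}

\begin{proof}
Let $\Phi$ have $m$ variables. After adding unused ones, we may assume that $m$ is large and at least $|\Phi|$. Apply Theorem~\ref{thm:guv} with $\alpha=\eta/2$ and $K=m^c$. Since $\log K\le m$, we have $\Delta=O(m^{2+4/\eta})$. So a large enough constant $c$ ensures $m\Delta\le K^\eta$ and $\Delta^2\le K^{\eta/2}$, and hence $M\le K^{1+\eta}$. Any $K$ strings have at least $K$ neighbours, and in particular $M\ge K$. The inputs of $C$ are the elements of $[M]$, and $Y\subseteq[M]$ denotes the set of true inputs.

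Choose a prime $q$ with $mK^2<q\le2mK^2$. For $j\in\mathbb{F}_q$ define $h_j\colon\{0,1\}^m\to\mathbb{F}_q$ by $h_j(u)=\sum_{t=1}^m u_tj^{t-1}$. Two distinct strings collide under fewer than $m$ of these maps. Therefore, for any set of at most $K$ strings, some $h_j$ is injective on it.

For $u\in\{0,1\}^m$, let $\langle u\rangle\in\{0,1\}^{2m}$ have a $1$ in position $(t,b)$ iff $u_t=b$. Suppose that a predicate $\pi(u,Y)$ is computed by a circuit in which no negation is applied to a node that depends on $Y$. By De Morgan's laws we obtain, with polynomial overhead, a monotone circuit $\widehat\pi(z,Y)$ such that $\widehat\pi(\langle u\rangle,Y)=\pi(u,Y)$. Taking its conjunction with $z_{1,0}\lor z_{1,1}$ ensures in addition that $\widehat\pi(\vec0,Y)=0$.

\emph{Construction.} The circuit computes registers $R_i[j,s]\in\{0,1\}^{2m}$ for $0\le i\le m$ and $j,s\in\mathbb{F}_q$. One can think of $R_i[j,s]$ as slot $s$ of hash table $j$ after $i$ bits have been decoded. We allow constants for now. Set $R_0[j,0]=\langle0^m\rangle$, and $R_0[j,s]=\vec0$ for $s\ne0$.

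For $i\ge1$, a register $R_i[j',s']$ and a position $(t,b)$, let $\pi_{i,j',s',t,b}(u,Y)$ state that one of the two strings $u'$ that agree with $u$ outside position $i$ satisfies
\[
h_{j'}(u')=s',\qquad u'_t=b,\qquad \Gamma(u')\subseteq Y.
\]
The last condition can be written as $\bigwedge_{r\in[\Delta]}\bigvee_{y\in[M]}([\Gamma(u',r)=y]\land[y\in Y])$. So the predicate has a polynomial-size circuit of the required form. Define
\[
R_i[j',s']_{t,b}=\bigwedge_{j\in\mathbb{F}_q}\ \bigvee_{s\in\mathbb{F}_q}\widehat\pi_{i,j',s',t,b}\bigl(R_{i-1}[j,s],Y\bigr),
\qquad
C(Y)=\bigwedge_{j\in\mathbb{F}_q}\ \bigvee_{s\in\mathbb{F}_q}\widehat\Phi\bigl(R_m[j,s]\bigr).
\]
This circuit can be built in time polynomial in $K$, so it has size at most $K^\sigma$ for a constant $\sigma$.

\emph{Satisfiable case.} Let $w$ satisfy $\Phi$, put $w^i=w_1\cdots w_i0^{m-i}$, and let $Y=\bigcup_{i=1}^m\Gamma(w^i)$. Then $|Y|\le m\Delta\le K^\eta$. We claim that $R_i[j,h_j(w^i)]\ge\langle w^i\rangle$ coordinatewise for all $i$ and $j$. This is clear for $i=0$. In the inductive step, for each $j$ in the conjunction take $s=h_j(w^{i-1})$, and use monotonicity with $u=w^{i-1}$ and $u'=w^i$. The claim for $i=m$ gives $C(Y)=1$.

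\emph{Unsatisfiable case.} Let $|Y|<K$. By expansion, fewer than $K$ strings $u$ have $\Gamma(u)\subseteq Y$. Let $S$ consist of these strings and $0^m$, and fix $j^*$ such that $h_{j^*}$ is injective on $S$. We claim that for all $i$ and $s$,
\[
R_i[j^*,s]\ne\vec0\quad\Longrightarrow\quad R_i[j^*,s]\le\langle u\rangle\ \text{ for some }u\in S\text{ with }h_{j^*}(u)=s.
\]
This holds for $i=0$. Suppose that position $(t,b)$ of $R_i[j^*,s']$ is $1$. The conjunct $j=j^*$ provides an $s$ with $\widehat\pi_{i,j^*,s',t,b}(R_{i-1}[j^*,s],Y)=1$. The register $R_{i-1}[j^*,s]$ is then nonzero, so by induction it is at most $\langle u\rangle$ for some $u\in S$. By monotonicity, $\pi_{i,j^*,s',t,b}(u,Y)$ holds. Hence some $u'\in S$ has $h_{j^*}(u')=s'$ and $u'_t=b$. By injectivity, $u'$ is the same string for all positions $(t,b)$ that are $1$, which proves the claim.

If $C(Y)=1$, then $\widehat\Phi(R_m[j^*,s])=1$ for some $s$. This register is nonzero, so the claim and monotonicity give a string $u$ with $\Phi(u)=1$, a contradiction.

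Finally, replace the constant $1$ by the disjunction of all inputs and the constant $0$ by their conjunction. This changes nothing when $0<|Y|<M$, and a monotone circuit without constants rejects the empty set. So both cases are preserved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:circuit}]
Choose $\eta\le\epsilon/2$ such that $1/\eta\ge2$ is an integer, and take $(C,K)$ and $\sigma$ from Lemma~\ref{lem:base}. Let $C_1=C$, and obtain $C_{d+1}$ from $C$ by replacing each input with a separate copy of $C_d$. Then $|C_{d+1}|\le K^\sigma+K^{1+\eta}|C_d|$, and so $|C_d|\le dK^{\sigma+(1+\eta)d}$.

If $\Phi$ is satisfiable, the nodes of $C$ that are true on a small accepted set form a witness with at most $K^\sigma$ nodes and at most $K^\eta$ inputs. Substituting witnesses for these inputs shows, by induction, that $C_d$ has a witness with at most $dK^{\sigma+\eta d}$ nodes. If $\Phi$ is unsatisfiable, a set accepted by $C_{d+1}$ must make at least $K$ copies of $C_d$ accept. By induction, every set accepted by $C_d$ has at least $K^d$ elements.

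Take the constant $d=(\sigma+1)/\eta$ and let $W=K^{(1+2\eta)d}$. We may assume that $K\ge d$, so $dK^\sigma\le K^{\eta d}$. Then $|C_d|\le W$, the witness has at most $K^{2\eta d}\le W^\epsilon$ nodes, and $K^d=W^{1/(1+2\eta)}\ge W^{1-\epsilon}$.
\end{proof}

\subsection{Complexity of $\MinSum_\calF$}

\begin{proof}[Proof of Theorem~\ref{thm:sum-hard}]
Fix an alternative $\delta$ of minimum grade and a function $f\in\calF$ of arity $r\ge2$. Every backup in our profiles is $\delta$. We include $r-2$ direct voters, and write $g(u,v)$ for $f$ applied to $u$, $v$ and these voters. By Lemma~\ref{lem:lowest}, all votes have minimum grade, and a chosen entry is determined exactly when all its arguments are resolved.

\emph{Approximation.} Take $(C,W)$ from Theorem~\ref{thm:circuit}, and let $o$ be the output gate. We create one agent per node of $C$, and $W$ further agents $z_1,\dots,z_W$. The ballots are:
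\begin{align*}
\text{an input:}&\quad o\succ\delta,\\
\text{an AND gate with children $u,v$:}&\quad g(u,v)\succ z_1\succ\dots\succ z_W\succ\delta,\\
\text{an OR gate with children $u,v$:}&\quad u\succ v\succ z_1\succ\dots\succ z_W\succ\delta,\\
\text{the agent $z_i$:}&\quad o\succ z_1\succ\dots\succ z_{i-1}\succ z_{i+1}\succ\dots\succ z_W\succ\delta.
\end{align*}
If the two children of a gate coincide, the part before $z_1$ is a single direct delegation to that child. There are $n\le2W+r$ agents.

Suppose that $C$ has a witness $H$ with $|H|\le W^\epsilon$. Give the inputs in $H$ their backups, let each OR gate in $H$ delegate to a child in $H$, and give everyone else her first entry. The cost is at most $|H|$. A valid order lists the direct voters, then $H$ in topological order, then the agents $z_i$, and then the other nodes in topological order.

Conversely, consider a consistent certificate of cost less than $W$, with a valid order. No gate and no $z_i$ uses her backup. The first $z_i$ to be resolved must therefore delegate to $o$, so all the $z_i$ come after $o$. Let $A$ be the set of nodes resolved no later than $o$. Every input in $A$ uses her backup and pays $1$. Every AND gate in $A$ has both children in $A$, and every OR gate in $A$ has a child in $A$. So $A$ is a witness, and the cost is at least the size of an accepted set.

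Thus $\OPT\le W^\epsilon$ if $\Phi$ is satisfiable, and $\OPT\ge W^{1-\epsilon}$ otherwise. The ratio exceeds $n^{1-3\epsilon}$ for large $W$, and $\epsilon$ is arbitrary.

\emph{Ballots of size two.} We reduce from \textsc{VertexCover} on graphs without isolated vertices. A vertex $v$ of degree $d$ owns agents $v_1,\dots,v_d$, and we write $\hat v=v_d$. If its neighbours are $u^1,\dots,u^d$, the ballots are $\hat u^1\succ\delta$ for $v_1$, and $g(v_{i-1},\hat u^i)\succ\delta$ for $v_i$ with $i\ge2$.

Draw arcs from each agent to the arguments of her first entry. A certificate is consistent iff the agents who use their backups meet every directed cycle. Each edge $uv$ gives a cycle among the agents owned by $u$ and $v$, so the owners of these agents form a vertex cover. Conversely, every cycle passes through $\hat u$ and $\hat v$ for some edge $uv$, so it suffices to give a backup to $\hat v$ for each $v$ in a cover. Hence $\OPT$ is the size of a minimum vertex cover.
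\end{proof}

The upper bound rests on a hitting-set lemma.

\begin{lemma}\label{lem:hit}
Fix $k$ and let $0<\theta\le1$. Given at most $n$ subsets of $N^k$, each of size at least $\theta n^k$, one can find in polynomial time a set $R\subseteq N$ of size $O(\theta^{-1}\log n)$ such that $R^k$ meets all of them.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Call an agent \emph{heavy} for a given set $T$ if she is the first coordinate of at least $\theta n^{k-1}/2$ tuples of $T$. The other agents account for at most $\theta n^k/2$ tuples, so at least $\theta n/2$ agents are heavy for $T$. By averaging, in any collection of the given sets some agent is heavy for at least a $\theta/2$ fraction. Choosing such agents greedily, we find $O(\theta^{-1}\log n)$ agents that include a heavy one for every set. In each set, keep the tuples that start with this heavy agent and delete their first coordinate. Apply the induction hypothesis with $\theta/2$, and take the union of the two sets of agents.
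\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sum-upper}]
At most $\gamma=|D|^{|D|^k}$ distinct entries have a given set of arguments. Encode a nonempty argument set as a tuple in $N^k$ by listing it in increasing order and repeating its last element. This encoding is injective, so every backup has rank at most $\gamma n^k$.

Let $J=\lceil\log_2n\rceil$. For $0\le j\le J$ we find a set $R_j$ of size $O(2^j\log n)$ such that every agent has an entry of rank at most $\gamma n^k2^{-j}$ whose arguments all lie in $R_j$. For $j=0$, take $R_0=\varnothing$ and use the backups. For $j\ge1$, put $t=\lceil\gamma n^k2^{-j}\rceil$. An agent with fewer than $t$ non-constant entries can use her backup. For any other agent, the first $t$ entries give at least $2^{-j}n^k$ distinct tuples, and we apply Lemma~\ref{lem:hit} with $\theta=2^{-j}$.

Put $R_{J+1}=N$. In round $j=1,\dots,J+1$, resolve each unresolved agent of $R_j$ by her entry with arguments in $R_{j-1}$. These arguments were resolved in earlier rounds. A round costs at most $|R_j|\,\gamma n^k2^{1-j}=O(n^k\log n)$, and there are $O(\log n)$ rounds.
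\end{proof}

\subsection{Complexity of $\MinMax_\calF$}

\begin{proof}[Proof of Theorem~\ref{thm:greedy}]
Fix a bound $w$, and call the entries of rank at most $w$ admissible. Start with no agent resolved. Among all unresolved agents $a$ and all their admissible entries $f$ with $f(\vec X)\ne\bot$, choose a pair that maximises $\rho(f(\vec X))$, and resolve $a$ by $f$. Stop when there is no such pair. From now on $\vec X$ denotes the final vector.

The grades assigned never increase. Indeed, suppose that $b$ is resolved immediately after $a$ and that $\rho(X_b)>\rho(X_a)$. By (G2), the entry used by $b$ already had the value $X_b$ before $a$ was resolved. This contradicts the choice of $a$.

Let $\vec Y$ be the votes of any consistent certificate that uses only admissible entries. We claim that $\rho(X_a)\ge\rho(Y_a)$ for all $a$. If not, let $a$ be the first counterexample in a valid order for that certificate, and let $f$ be her entry in it. Let $\vec Y'$ contain the votes of her predecessors and be $\bot$ elsewhere. Then $\rho(Y'_b)\le\rho(X_b)$ for all $b$, so (G1) gives
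\[
\rho(f(\vec X))\ge\rho(f(\vec Y'))=\rho(Y_a)>\rho(X_a).
\]
In particular $f(\vec X)\ne\bot$. Since the algorithm has stopped, it must have resolved $a$. All votes assigned from that step onwards have grade at most $\rho(X_a)$. By (G2), we can erase them one at a time without changing $f(\vec X)$. So, at the step that resolved $a$, the entry $f$ offered a higher grade than the one chosen. This contradiction proves the claim.

Only $\bot$ has grade $0$. Hence the algorithm resolves everyone iff some consistent certificate has all ranks at most $w$. We return its output for the smallest such $w$. The claim also gives the second assertion of the theorem.
\end{proof}

We turn to hardness. A \emph{slice} is a map $p\colon D_\bot\to D_\bot$ obtained from a non-constant $f\in\calF$ by fixing all arguments but one to \emph{parameters} in $D_\bot$. It is \emph{proper} if $p(\bot)=\bot$. By persistence, a slice that is not proper is constant. A \emph{test} is a composition of one or more proper slices. We say that $x$ \emph{passes} a test $P$ if $P(x)\ne\bot$. No test is passed by $\bot$, and the identity is a test that every alternative passes.

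\begin{lemma}\label{lem:obstruction}
If $\calF$ is not graded, then at least one of the following holds.
\begin{enumerate}
\item[(I)] There are $\alpha,\beta\in D$ and tests $P,Q$ such that $\alpha$ passes $P$ but not $Q$, and $\beta$ passes $Q$ but not $P$.
\item[(II)] There are $\alpha\in D$, a proper slice $p$ with all parameters in $D$, and a test $P$ such that $p(\alpha)$ passes $P$ and $\alpha$ does not.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x,y\in D_\bot$, write $x\sqsubseteq y$ if $y$ passes every test that $x$ passes. This is a preorder in which $\bot$ lies strictly below every alternative. If two elements are incomparable, then (I) holds. Otherwise the preorder is total, and we let $\rho$ number its equivalence classes upwards from $\rho(\bot)=0$.

Every slice $p$ preserves $\sqsubseteq$. This is clear if $p$ is constant. If $p$ is proper, it holds because $P\circ p$ is a test whenever $P$ is. Changing one argument at a time, we deduce (G1).

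So (G2) must fail: there are a slice $p$ and $\alpha\in D_\bot$ with $\rho(\alpha)<\rho(p(\alpha))$ and $p(\bot)\ne p(\alpha)$. Then $\alpha\in D$, and $p$ is not constant and hence is proper. Moreover, some test $P$ is passed by $p(\alpha)$ but not by $\alpha$.

It remains to fill in the unknown parameters. Write $p(z)=f(z,\vec e)$. As $p(\bot)=\bot$, there are $z\in D$ and a completion $\vec e'$ of $\vec e$ with $f(z,\vec e')\ne p(\alpha)$. By persistence, $f(\alpha,\vec e')=p(\alpha)$. Thus $f(\cdot,\vec e')$ is a proper slice with the same value at $\alpha$, and (II) holds for it.
\end{proof}

\begin{lemma}\label{lem:gadgets}
Suppose that $\calF$ is not graded. Given a 3CNF formula $\Phi$ with $m$ variables and an integer $R\ge1$, one can build, in time polynomial in $|\Phi|$ and $R$, a profile with $O(R|\Phi|)$ agents and ballots of size at most $2$. Some agents with ballots of size $2$ are designated as \emph{checkers}, and the following hold.
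\begin{enumerate}
\item[(1)] If $\Phi$ is satisfiable, there is a consistent certificate with $\sum_a c_a\le m$ in which every checker uses her first entry.
\item[(2)] If $\Phi$ is unsatisfiable, at least $R$ checkers use their backups in every consistent certificate.
\end{enumerate}
\end{lemma}

\begin{proof}
Whenever an entry needs a fixed alternative as an argument, we supply it by a new direct voter.

\emph{Variables.} We associate an agent and a test with each literal, and say that the literal \emph{passes} if that agent's vote passes that test. Consider a variable $x$.

In case (I) of Lemma~\ref{lem:obstruction}, create an agent $v$ whose first entry delegates to a direct voter for $\alpha$ and whose backup is $\beta$. Associate $(v,P)$ with $x$ and $(v,Q)$ with $\neg x$.

In case (II), create agents $v,v'$ with ballots $p(v')\succ\alpha$ and $p(v)\succ\alpha$, respectively. Associate $(v,P)$ with $x$ and $(v',P)$ with $\neg x$. Since $p$ is proper, whichever of the two is resolved first must use her backup, and so fails $P$. The other can then vote $p(\alpha)$ and pass.

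In both cases, at most one of $x,\neg x$ passes in any consistent certificate. Either literal can be made to pass by resolving the agents of $x$ at total cost at most $1$.

\emph{Clauses.} Each clause, which we may assume has exactly three literals, receives $R$ copies of the following gadget. Let its literals be associated with $(v_i,P_i)$ for $i\in\mathbb{Z}_3$. For each $i$, write $P_i=p_s\circ\dots\circ p_1$ with proper slices $p_j$, and create a chain of agents $u_1,\dots,u_s$. Put $u_0=v_i$ and call $t_i=u_s$ the \emph{end} of chain $i$. The first entry of $u_j$ is the function underlying $p_j$, with $u_{j-1}$ in the free position. Parameters in $D$ are supplied by direct voters. Each parameter $\bot$ is supplied by a new \emph{relay} agent, whose first entry is a direct delegation to $t_{i+1}$. The checkers are the agents $u_1,\dots,u_s$ of all chains and the relays. Their backups are arbitrary.

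Suppose that the direct voters and the variable agents are resolved, and that literal $i$ passes. We resolve the whole gadget by first entries. As the slices are proper, all intermediate values in the computation of $P_i(X_{v_i})$ differ from $\bot$. So $u_1,\dots,u_s$ in chain $i$ can be resolved without their relays. Now $t_i$ is known, so we can resolve the relays of chain $i-1$ and then that chain itself, since all arguments are known in turn. The same then applies to chain $i-2$, and finally to the relays of chain $i$. This proves (1).

Conversely, suppose that all checkers of a gadget use their first entries in a consistent certificate. Let $t_i$ be the first of the three ends in a valid order. No relay of the gadget precedes $t_i$. Consider an agent $u_j$ of chain $i$, with $j\ge1$, who is resolved no later than $t_i$. At that moment her relays are unknown, so by persistence her vote is $p_j$ applied to the current value of $u_{j-1}$. As $p_j$ is proper, $u_{j-1}$ was resolved earlier and $X_{u_j}=p_j(X_{u_{j-1}})$. Downward induction from $j=s$ gives $P_i(X_{v_i})=X_{t_i}\ne\bot$, so literal $i$ passes.

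No two passing literals are complementary. If $\Phi$ is unsatisfiable, some clause therefore has no passing literal, and each of its $R$ gadgets contains a checker who uses her backup. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
For (iii), apply Lemma~\ref{lem:gadgets} with $R=|\Phi|^c$ for a constant $c$. The optimum is either at most $|\Phi|$ or at least $|\Phi|^c$, and $n=O(|\Phi|^{c+1})$. For large $c$ the ratio exceeds $n^{1-\epsilon}$.

For (i) and (ii), apply the lemma with $R=1$, and let $n_0$ be the number of agents obtained. Fix $f\in\calF$ of arity $r\ge1$ and an integer $L>r$, and put $\ell=\binom{L-1}{r}+2$. For each checker $a$, add a set $Z_a$ of $L$ new agents, each with first entry $a$ and an arbitrary backup. In the ballot of every $b\in\{a\}\cup Z_a$, insert $\ell-2$ entries between the first entry and the backup. These apply $f$ to distinct $r$-element subsets of $Z_a\setminus\{b\}$. Entries of one ballot have different argument sets, so they are distinct. The backups of all these agents now have rank $\ell-1$.

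If $\Phi$ is satisfiable, extend the certificate from Lemma~\ref{lem:gadgets}(1) by giving the new agents their first entries. Its maximum rank is at most $1$ and its sum is at most $n_0$.

Now suppose that in some consistent certificate no checker and no new agent uses her backup. Consider the first member of $\{a\}\cup Z_a$ to be resolved. Apart from the first entry of $a$, every non-constant entry of these agents has all its arguments in $\{a\}\cup Z_a$, and so is still undetermined. Hence that member is $a$, and she uses her first entry. Deleting the new agents leaves a consistent certificate of the original profile in which no checker uses her backup, so $\Phi$ is satisfiable. Thus, if $\Phi$ is unsatisfiable, every consistent certificate contains the rank $\ell-1$.

Taking the identity for $f$ and $L=\ell-1$ proves (ii). For (i), take $L=n_0^c$. Then $n=O(n_0^{c+1})$, and for both objectives the gap is at least $(\ell-1)/n_0=\Omega(n_0^{cr-1})$. As $(cr-1)/(c+1)$ tends to $r$, the gap exceeds $n^{r-\epsilon}$ for a large enough constant $c$ and all large $n_0$.
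\end{proof}

\subsection{Complexity for Short Ballots}

We use two known polynomial-time algorithms. A \emph{feedback vertex set} of a digraph is a set of vertices that meets every directed cycle. A minimum one can be approximated within $\lambda=O(\log n\log\log n)$ \citep{seymour,enss}. In the \emph{directed Steiner tree} problem, we are given a digraph with nonnegative arc weights, a root and $n'$ terminals, and we seek a lightest set of arcs along which every terminal reaches the root. It can be approximated within $O((n')^\epsilon)$ for every fixed $\epsilon>0$ \citep{dst}.

\begin{proof}[Proof of Theorem~\ref{thm:short}]
By Lemma~\ref{lem:boolean} and symmetry, it suffices to treat \Xor and \Or. We may assume that $\ell\ge2$. Let $G$ have an arc from each agent to each argument of her first entry. For every strongly connected component $C$ of $G$, compute a feedback vertex set $S_C$ of $G[C]$ within a factor $\lambda$ of the minimum.

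For \Xor, an agent is resolved only after all arguments of her chosen entry. So in any consistent certificate the agents with $c_a\ge1$ meet every cycle of $G$, and $\sum_C|S_C|\le\lambda\,\OPT$. Giving backups to the agents in the sets $S_C$ and first entries to all others is consistent, and costs at most $(\ell-1)\lambda\,\OPT$.

For \Or, build a Steiner instance whose vertices are the agents, a root, and one terminal $t_C$ per component. Its arcs, which may be parallel, are the following:
\begin{itemize}
\item from $a$ to each argument of $B_a(i)$, with weight $i$;
\item from $a$ to the root, with weight $\ell_a-1$, if her backup is $1$;
\item from $t_C$ to each agent in $C$, with weight $0$, and from $t_C$ to the root, with weight $|S_C|$.
\end{itemize}

We first show that this instance has a solution of weight at most $\lambda\,\OPT$. Fix an optimal certificate $\vec c$ and a valid order. An agent $a$ who votes $1$ uses either the backup $1$ or a disjunction with an earlier argument who votes $1$. Select the corresponding arc, which has weight $c_a$. All agents who vote $1$ now reach the root. If $C$ contains such an agent, join $t_C$ to her at no cost. Otherwise everyone in $C$ votes $0$. A disjunction takes the value $0$ only after all its arguments are resolved, so the agents of $C$ with $c_a\ge1$ meet every cycle of $G[C]$. Join $t_C$ to the root, at weight $|S_C|\le\lambda\sum_{a\in C}c_a$. No agent is charged twice, which gives the bound.

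We can therefore compute a solution $T$ of weight $w(T)=O(\lambda n^{\epsilon/2})\,\OPT$. Add to $T$ all arcs of weight $0$ that leave agents; these include the arcs of $G$. Let $A$ be the set of agents who reach the root along $T$, and choose within $T$ a tree on $A$ and the root, directed towards the root. Give each agent in $A$ the entry that corresponds to her tree arc. In order of distance from the root, these agents are all resolved with the vote $1$, at a cost equal to the weight of the tree.

Each component $C$ is contained in $A$ or disjoint from it. In the second case $T$ must contain the arc from $t_C$ to the root. For these components, give backups to the agents in $S_C$ and first entries to the others. The agents who remain unresolved after $A$ and these sets $S_C$ induce an acyclic subgraph of $G$, so they can be resolved too. The total cost is at most $(\ell-1)\,w(T)=O(\ell n^\epsilon)\,\OPT$.
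\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:short}]
Combine Lemma~\ref{lem:boolean} with Theorems~\ref{thm:main}(a), \ref{thm:sum-hard}, \ref{thm:short} and~\ref{thm:hard}(iii). Ratio $(\ell-1)n$ is obtained by returning the all-zero certificate if it is consistent and the backups otherwise.
\end{proof}

\subsection{Note on an Earlier Inapproximability Claim}

\citet{tce} state that \MinSum is hard to approximate within $n^{1-\epsilon}$ on ballots of size two for every monotonic Boolean class of arity at least two. By Corollary~\ref{cor:short}, this is true for classes contained in neither \Or nor \AndC, and false for the others unless $\mathrm{P}=\mathrm{NP}$.

Their reduction from \textsc{VertexCover} has one agent per vertex, who joins the cover by using her backup at cost $1$, and many copies of a gadget for each edge. The amplification step asserts that, if there is no cover of the target size, then every consistent certificate costs at least the number of copies. However, giving all vertex agents their backups resolves every gadget at no further cost. The optimum is thus at most the number of vertices, however many copies are made. Their NP-hardness result for exact \MinSum and their results on \MinMax are not affected.

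\end{document}
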